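\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}

\title{Exact Neighbourhood Conditions for Tree Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(h,hk)$-matching in a bipartite graph $G=(U,V,E)$ is a forest in which every vertex of $U$ has degree $h$ and every component contains at most $k$ vertices of $U$. For each bound on the degrees in $U$, Roberts found the least $\alpha$ such that one exists whenever $|\Gamma(S)|\ge\alpha|S|$ for all $S\subseteq U$. We replace this linear condition by a weaker one which needs no degree bound and is exact for every value of $|\Gamma(S)|-(h-1)|S|$. In particular, we determine the threshold for graphs with a given number of vertices in $U$. Under our condition the matching can be found in polynomial time, whereas for $k\ge2$ its existence is NP-complete for every $\alpha$ below Roberts's threshold.
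\end{abstract}

\section{Introduction}

Throughout, $G=(U,V,E)$ is a finite bipartite graph with \emph{left} vertices $U$ and \emph{right} vertices $V$, and $h\ge2$ and $k\ge1$ are integers. The graph satisfies the \emph{$\alpha$-neighbourhood condition} if $|\Gamma(S)|\ge\alpha|S|$ for all $S\subseteq U$. By Hall's Theorem \cite{Hall}, the $h$-neighbourhood condition holds exactly when every left vertex can be given $h$ neighbours of its own. Tree matchings allow a limited amount of sharing.

\begin{defn}
An \emph{$h$-forest} is an acyclic set $F\subseteq E$ in which every left vertex has degree $h$. It is an \emph{$(h,hk)$-matching} if each component has at most $k$ left vertices, or equivalently at most $hk$ edges. A set $S\subseteq U$ is \emph{coverable} if $G[S\cup\Gamma(S)]$ has an $(h,hk)$-matching. The \emph{surplus} of $S$ is
\[
\sigma(S)=|\Gamma(S)|-(h-1)|S|.
\]
\end{defn}

When the components may have any size, there is a complete answer.

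\begin{thm}[Lov\'asz \cite{Lovasz}]\label{lovasz}
$G$ has an $h$-forest if and only if $\sigma(S)\ge1$ for every non-empty $S\subseteq U$.
\end{thm}

An algorithm of Frank finds such a forest in polynomial time; see Kir\'aly \cite{Kiraly} for the algorithm and for this form of the theorem.

Bounded components first arose in the work of Bonacina, Galesi, Huynh and Wollan \cite{BGHW} on the space needed to refute random $3$-CNFs (see also \cite{BBGHMW}). They conjectured that, for left degrees at most $3$, the $\frac53$-neighbourhood condition forces a $(2,4)$-matching. Roberts \cite{Roberts} proved this and found the right constant for all parameters. For $d>h$, put
\[
m=\lceil k/h\rceil,\qquad c=k+1-2m,\qquad \alpha_d=h-1+\frac{d-h+1}{k+1+(d-h-1)m},
\]
and note that $c\ge0$.

\begin{thm}[Roberts \cite{Roberts}]\label{roberts}
If $G$ has maximum left degree at most $d$ and satisfies the $\alpha_d$-neighbourhood condition, then $G$ has an $(h,hk)$-matching.
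\end{thm}

We know of no later strengthening of this theorem. In terms of surplus, its hypothesis reads
\begin{equation}\label{linear}
|S|\le m\,\sigma(S)+\frac{c\,\sigma(S)}{d-h+1}.
\end{equation}
Roberts showed that $\alpha_d$ cannot be lowered, but his examples approach it only as their size tends to infinity. This leaves open how large a set of given surplus may be. We answer this question exactly. For $s\ge1$, let
\[
N_d(s)=(s+1)m+c\left\lceil\frac{s}{d-h+1}\right\rceil .
\]

\begin{thm}\label{summary}
Let $G$ have maximum left degree at most $d$, where $d>h$. Suppose that every non-empty $S\subseteq U$ satisfies
\[
\sigma(S)\ge1\qquad\text{and}\qquad |S|<N_d(\sigma(S)).
\]
Then $G$ has an $(h,hk)$-matching.
\end{thm}

Since $N_d(\sigma(S))$ exceeds the right-hand side of \eqref{linear} by at least $m$, this implies Theorem \ref{roberts}. The gain is additive, as Roberts's examples show it must be, and we will see that no value $N_d(s)$ can be increased.

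Our main theorem drops the degree bound and uses the degrees that actually occur in $S$. When $\sigma(S)\ge1$, let $\tau(S)$ be the least size of a set $A\subseteq S$ with
\[
\sum_{u\in A}(d(u)-h+1)\ge\sigma(S).
\]
The set $A=S$ always satisfies this inequality. Define
\[
N(S)=(\sigma(S)+1)m+c\,\tau(S).
\]

\begin{thm}\label{main}
Suppose that $\sigma(S)\ge1$ for every non-empty $S\subseteq U$.
\begin{itemize}
\item[(i)] If $|S|<N(S)$ for every non-empty $S\subseteq U$, then $G$ has an $(h,hk)$-matching, and one can be found in time polynomial in the size of $G$.
\item[(ii)] If every proper subset of $U$ is coverable and $|U|<N(U)$, then $G$ has an $(h,hk)$-matching.
\item[(iii)] If $D\ge0$ is an integer and $|S|<N(S)+D$ for every non-empty $S\subseteq U$, then some coverable set contains all but at most $D$ left vertices.
\end{itemize}
\end{thm}

For left degrees at most $d$ we have $\tau(S)\ge\lceil\sigma(S)/(d-h+1)\rceil$, so Theorem \ref{summary} follows from (i). With no information on the degrees we still have $\tau(S)\ge1$, so it is enough that every non-empty $S$ satisfies
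\begin{equation}\label{free}
\sigma(S)\ge1\qquad\text{and}\qquad|S|\le k+(\sigma(S)-1)m.
\end{equation}
The corresponding requirement in \cite{Roberts} is $|S|\le m\sigma(S)$. Our condition is Hall's when $k=1$ and Lov\'asz's when $k\ge|U|$, so at both extremes it is also necessary. Part (ii) has the form used in \cite{BBGHMW,BGHW}.

We record three consequences. For $n\ge k+1=N_d(1)$, let
\[
\alpha_{d,n}=h-1+\max\{s/N_d(s): s\ge1,\ N_d(s)\le n\}.
\]
These numbers are smaller than $\alpha_d$ and tend to it as $n\to\infty$.

\begin{cor}\label{cor}
Let $G$ have maximum left degree at most $d$, where $d>h$.
\begin{itemize}
\item[(i)] If $|U|\le n$ and $|\Gamma(S)|>\alpha_{d,n}|S|$ for every non-empty $S\subseteq U$, then $G$ has an $(h,hk)$-matching.
\item[(ii)] If $G$ satisfies the $\alpha$-neighbourhood condition with $h-1<\alpha\le\alpha_d$, then some coverable set has size at least $\frac{\alpha-h+1}{\alpha_d-h+1}|U|$.
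\item[(iii)] If $h=k=2$ and $d=3$, then every minimal uncoverable set $S$ has $|\Gamma(S)|\le(5|S|-2)/3$.
\end{itemize}
\end{cor}

The next proposition shows that Theorem \ref{summary} is best possible for each surplus, that Corollary \ref{cor}(i) is best possible for each $n$, and that Theorem \ref{main} is best possible for each degree sequence of a tree with $|U|=N(U)$.

\begin{prop}\label{counter}
In each of the following cases there is a tree with the stated properties and no $(h,hk)$-matching.
\begin{itemize}
\item[(i)] Given $d>h$ and $s\ge1$: the left degrees are at most $d$, $\sigma(U)=s$, $|U|=N_d(s)$, and every non-empty $S\subsetneq U$ satisfies the inequalities of Theorem \ref{summary}.
\item[(ii)] Given $d>h$ and $n\ge k+1$: the tree is as in (i) for some $s$, has $|U|\le n$, and satisfies the $\alpha_{d,n}$-neighbourhood condition.
\item[(iii)] Given integers $d_1\ge\dots\ge d_n\ge h$ with $n=(s+1)m+ct$, where $s=1+\sum_i(d_i-h)$ and $t$ is least with $\sum_{i\le t}(d_i-h+1)\ge s$: the left degrees are $d_1,\dots,d_n$, $|U|=N(U)$, and every non-empty $S\subsetneq U$ has $\sigma(S)\ge1$ and $|S|<N(S)$.
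\end{itemize}
\end{prop}

Section \ref{prelim} gives an algorithm which rearranges an $h$-forest until certain local inequalities hold. Section \ref{secmain} adds these inequalities up to prove Theorem \ref{main}, and Section \ref{tight} constructs the trees of Proposition \ref{counter}. Section \ref{hard} shows that, for $k\ge2$, the existence problem is NP-complete as soon as $\alpha<\alpha_d$. Thus a good characterisation is impossible unless $\mathrm{NP}=\mathrm{coNP}$.

\section{Preliminary results}\label{prelim}

The proof in \cite{Roberts} deletes edges until the graph is a tree, and it relies on the submodularity of $|\Gamma(S)|-\alpha|S|$ to do so. Our condition is not linear, so we instead start from an $h$-forest and improve it by exchanges. Edges are always written with their left end first.

Let $F$ be an $h$-forest. We call the components of $(U,V,F)$, including the isolated right vertices, \emph{pieces}, and we write $K_x$ for the piece containing a vertex $x$. The \emph{weight} $w(K)$ of a subgraph $K$ is its number of left vertices. A piece $K$ is a tree with $hw(K)$ edges, so it has $(h-1)w(K)+1$ right vertices. It is \emph{overfull} if $w(K)>k$.

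For $ux\in F$, the \emph{branch} at $u$ through $x$ is the component of $F-ux$ containing $x$. We denote its weight by $b(u,x)$. The $h$ branches at $u$ have total weight $w(K_u)-1$. If $uv\in E$ and $K_v\ne K_u$, then $F-ux+uv$ is again an $h$-forest, in which $K_u$ and $K_v$ are replaced by pieces of weights
\begin{equation}\label{exchange}
b(u,x)\qquad\text{and}\qquad w(K_u)-b(u,x)+w(K_v).
\end{equation}
When $w(K_v)<b(u,x)$, both of these lie strictly between $w(K_v)$ and $w(K_u)$.

\begin{defn}
A \emph{frame} for $F$ is a forest $T$ with $F\subseteq T\subseteq E$, together with a root in each tree of $(U,V,T)$, such that
\begin{itemize}
\item[(F1)] for every $uv\in T\setminus F$, the left vertex $u$ is the parent of $v$;
\item[(F2)] every overfull piece contains the root of its tree.
\end{itemize}
The edges of $T\setminus F$ are \emph{links}. A tree of $T$ is \emph{anchored} if it contains an overfull piece, and \emph{free} otherwise.
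\end{defn}

If $uv$ is a link, we call $K_v$ a \emph{child} of $K_u$ and say that it \emph{hangs from} $u$. In this way the pieces in each tree of $T$ themselves form a rooted tree. A child does not contain the root, so it is not overfull.

Suppose that a left vertex $u$ lies in an anchored tree and $K_u$ is not overfull. Then $u$ has a parent $p(u)$, and the edge joining them is in $F$ by (F1). We write
\[
\ell(u)=w(K_u)-b(u,p(u))
\]
for the number of left vertices of $K_u$ at or below $u$.

\begin{defn}
A frame is \emph{stable} if every link $uv$ in an anchored tree satisfies
\begin{itemize}
\item[(S1)] if $K_u$ is overfull, then $w(K_v)\ge b(u,x)$ for all $ux\in F$;
\item[(S2)] if $K_u$ is not overfull, then $w(K_v)\ge b(u,x)$ for all $ux\in F$ with $x\ne p(u)$;
\item[(S3)] if $K_u$ is not overfull, then $w(K_v)+\ell(u)\ge k+1$;
\end{itemize}
and, in addition,
\begin{itemize}
\item[(S4)] no edge of $G$ has its left end in an anchored tree and its right end in a free tree.
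\end{itemize}
\end{defn}

Each of these conditions is easy to repair when it fails. The difficulty is that one repair may undo another. We control this with labels, adapting the scheme of Hochbaum's pseudoflow algorithm \cite{Hochbaum}.

\begin{lem}\label{stable}
Given an $h$-forest in $G$, one can find in polynomial time an $h$-forest together with a stable frame for it.
\end{lem}

\begin{proof}
Let $\nu=|U|+|V|$, and let $\Psi(F)=\sum_K\max\{w(K)-k,0\}^2$, where the sum is over all pieces. The algorithm runs in rounds. A round begins with $T=F$, with arbitrary roots, and with the label $\lambda(x)=0$ on every vertex. During the round $T$ remains a frame, the overfull pieces do not change, labels never decrease, and
\begin{itemize}
\item[(L1)] $\lambda(x)\le\lambda(y)\le\lambda(x)+1$ whenever $x$ is the parent of $y$;
\item[(L2)] $\lambda(v)\le\lambda(u)+1$ for every $uv\in E$;
\item[(L3)] the root of every anchored tree has label $0$.
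\end{itemize}
While the frame is not stable, we perform the first of the following steps that applies.

\medskip\noindent\emph{Step 1: (S1) fails for $uv$ and $ux$.}
Replace $F$ by $F-ux+uv$ and begin a new round. The function $z\mapsto\max\{z-k,0\}^2$ is convex and is not affine on $[w(K_v),w(K_u)]$. The weights in \eqref{exchange} lie strictly inside this interval and have the same sum as its endpoints. Hence $\Psi$ strictly decreases.

\medskip\noindent\emph{Step 2: (S2) fails for $uv$ and $ux$.}
Replace $F$ by $F-ux+uv$ and leave $T$ unchanged. The new link $ux$ satisfies (F1), since $x\ne p(u)$. Both new pieces have weight less than the old $w(K_u)\le k$, and $\sum_Kw(K)^2$ strictly decreases.

\medskip\noindent\emph{Step 3: (S3) fails for $uv$.}
Let $x=p(u)$. Replace $F$ by $F-ux+uv$ and $T$ by $T-ux$, making $u$ the root of the tree that is cut off. The new pieces have weights $b(u,x)<k$ and $\ell(u)+w(K_v)\le k$. The number of links falls by one.

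\medskip\noindent\emph{Step 4: (S4) fails for an edge $u_0v_0$.}
Let $Q$ be the free tree containing $v_0$, let $j$ be the label of its root, and let $X$ be the set of vertices of $Q$ with label $j$. By (L1), $X$ spans a subtree containing the root, and all other vertices of $Q$ have larger labels.

If some $uv\in E$ has $v\in X$ and $\lambda(u)=j-1$, then $u\notin Q$, and we \emph{merge} as follows. Make $v$ the root of $Q$. This reverses the parent relation only along the path from $v$ to the old root, which lies in $X$, so (L1) is preserved. Delete from $T$ all links on this path, rooting each tree that is cut off at the left end of the deleted link. Finally, insert $uv$ into $T$ as a link, keeping the root of the tree containing $u$. Then (F1), (F2) and (L1) hold.

If there is no such edge, we \emph{relabel} by increasing every label in $X$ by one. This preserves (L1). It also preserves (L2), because every neighbour of a right vertex of $X$ had label at least $j$.

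\medskip
Steps 2 and 3 change no labels and create no new parent relations, and Step 4 changes labels and roots only in free trees. So all the invariants are maintained. Only Step 1 changes $\Psi$, and $\Psi\le|U|^2$, so there are at most $|U|^2+1$ rounds.

It remains to bound the length of a round. In Step 4 we have $\lambda(u_0)\le\nu-1$ by (L1) and (L3). Thus $j\le\lambda(v_0)\le\nu$ by (L1) and (L2). So no label ever exceeds $\nu+1$, and there are at most $\nu(\nu+1)$ relabellings.

When an edge $uv$ is inserted into $T$, we have $\lambda(v)=\lambda(u)+1$. When it is deleted from $T$, in Step 3 or in a merge, we have $\lambda(u)\ge\lambda(v)$. Hence $\lambda(u)$ increases between any two insertions of $uv$, and there are at most $(\nu+2)|E|$ merges.

The number of links starts at zero, rises by at most one in a merge, is unchanged by Step 2, and falls in Step 3. So Step 3 occurs at most as often as a merge. Finally, $\sum_Kw(K)^2\le|U|^2$, and within a round only Step 3 can increase this sum. So Step 2 occurs at most $|U|^2$ times in any part of the round that contains no Step 3. Each step takes polynomial time, which completes the proof.
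\end{proof}

We need three properties of a stable frame. The first is the analogue of the bound on branch sizes in \cite{Roberts}.

\begin{lem}\label{local}
Let $uv$ be a link in an anchored tree of a stable frame. Then
\begin{itemize}
\item[(i)] $w(K_v)\ge m$;
\item[(ii)] $w(K_u)+w(K_v)\ge k+1$;
\item[(iii)] if $u'v'$ is a link with $u'\in K_u$ and $u'\ne u$, then $w(K_v)+w(K_{v'})\ge k+1$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $K_u$ is overfull, so that (ii) is immediate. Summing (S1) over the branches at $u$ gives $hw(K_v)\ge w(K_u)-1\ge k$, which is (i). The branch at $u$ containing $u'$ and the branch at $u'$ containing $u$ together cover $K_u$. So (S1) also gives $w(K_v)+w(K_{v'})\ge w(K_u)\ge k+1$.

Now suppose that $K_u$ is not overfull. Summing (S2) gives $(h-1)w(K_v)\ge\ell(u)-1$, and adding (S3) gives $hw(K_v)\ge k$, which is (i). Part (ii) follows from (S3), since $\ell(u)\le w(K_u)$.

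For (iii), if $u'$ is a descendant of $u$, then (S2) for $uv$ and (S3) for $u'v'$ give
\[
w(K_v)\ge\ell(u')\ge k+1-w(K_{v'}).
\]
The case where $u$ is a descendant of $u'$ is symmetric. Otherwise $\ell(u)+\ell(u')\le w(K_u)\le k$, and (S3) gives $w(K_v)+w(K_{v'})\ge2(k+1)-k$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We will show that the anchored trees of a stable frame contain a set which is too large for its surplus. Each of their pieces has weight at least $m$. Each pair of pieces in Lemma \ref{local}(ii) or (iii) has weight at least $k+1=2m+c$, so the task is to find many disjoint pairs. Write
\[
\ex(F)=\sum_K\max\{w(K)-k,0\}.
\]

\begin{lem}\label{count}
Let $F$ be an $h$-forest with a stable frame and with $\ex(F)\ge1$. Let $S$ be the set of left vertices in the anchored trees. Then $S\cup\Gamma(S)$ is the vertex set of the anchored trees, $\sigma(S)\ge1$, and
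\[
|S|\ge N(S)+\ex(F)-1.
\]
\end{lem}

\begin{proof}
Every right vertex of an anchored tree has a neighbour in $S$, so the first statement follows from (S4). A piece $K$ has $(h-1)w(K)+1$ right vertices. Hence the anchored trees contain exactly $\sigma(S)$ pieces, and $\sigma(S)\ge1$.

We partition these pieces into \emph{groups}, each with an \emph{owner} in $S$. Treat the pieces one at a time, each after all of its children. While $K$ is being treated, call a left vertex of $K$ \emph{active} if some ungrouped piece hangs from it.
\begin{itemize}
\item[(1)] As long as $K$ has two active vertices $u$ and $u'$, form a group from all the ungrouped pieces hanging from $u$ and one ungrouped piece hanging from $u'$. Its owner is $u$.
\item[(2)] If one active vertex $u$ then remains, form a group from $K$ and all the ungrouped pieces hanging from $u$. Its owner is $u$.
\item[(3)] If instead none remains and $K$ is overfull, let $K$ be a group by itself. Its owner is the vertex $u'$ from the last application of (1) to $K$, or any left vertex of $K$ if there was no such application.
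\end{itemize}
A child has been grouped by the time its parent has been treated, and an overfull piece is grouped in (2) or (3). So we obtain a partition. A vertex is inactive once it owns a group, so the owners are distinct.

At most $d(u)-h$ pieces hang from $u$, so a group owned by $u$ has at most $d(u)-h+1$ pieces. If there are $t$ groups, the definition of $\tau$ therefore gives $t\ge\tau(S)$.

Consider a group of $g$ pieces. If none of them is overfull, then the group was formed in (1) or (2). By Lemma \ref{local}, two of its pieces have total weight at least $2m+c$ and the others have weight at least $m$. So the group has weight at least $gm+c$. If the group contains an overfull piece $K$, then it has weight at least
\[
w(K)+(g-1)m=gm+c+(m-1)+(w(K)-k).
\]
At least one group is of the second kind. Summing over all groups, we get
\[
|S|\ge\sigma(S)m+ct+(m-1)+\ex(F)\ge N(S)+\ex(F)-1.\qedhere
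\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{lovasz}, Frank's algorithm and Lemma \ref{stable}, we can find in polynomial time an $h$-forest $F$ with a stable frame. If $\ex(F)=0$, then $F$ is an $(h,hk)$-matching and we are done. Otherwise let $S$ be the set given by Lemma \ref{count}. Then $|S|\ge N(S)$, which is impossible under the hypothesis of (i).

Under the hypothesis of (ii) we must have $S\ne U$, so $S$ is coverable. The pieces in the free trees are not overfull, are disjoint from $S\cup\Gamma(S)$, and contain $U\setminus S$. Together with an $(h,hk)$-matching of $G[S\cup\Gamma(S)]$, they form an $(h,hk)$-matching of $G$.

Under the hypothesis of (iii), Lemma \ref{count} gives $\ex(F)\le D$. Delete $w(K)-k$ left vertices from each overfull piece $K$. The remaining edges of $F$ show that the remaining left vertices are coverable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
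In (i), every non-empty $S$ has $\sigma(S)\ge1$. If $|S|\ge N_d(\sigma(S))$, then $N_d(\sigma(S))\le n$, and so $\sigma(S)/|S|\le\alpha_{d,n}-h+1$, contrary to assumption. Hence Theorem \ref{summary} applies.

In (ii), put $\rho=(\alpha-h+1)/(\alpha_d-h+1)$. Every non-empty $S$ has $\sigma(S)\ge1$ and
\[
N(S)\ge m+\frac{\sigma(S)}{\alpha_d-h+1}\ge1+\rho|S|.
\]
So Theorem \ref{main}(iii) applies with $D=\lfloor(1-\rho)|U|\rfloor$.

In (iii) we have $m=c=1$, and the claim is that $\sigma(S)\le\frac23(|S|-1)$. This is clear if $\sigma(S)\le0$. Otherwise, note that the non-empty proper subsets of $S$ have positive surplus by Theorem \ref{lovasz}. Applying Theorem \ref{main}(ii) to $G[S\cup\Gamma(S)]$ gives $|S|\ge N(S)\ge\frac32\sigma(S)+1$.
\end{proof}

\section{Optimality}\label{tight}

Our examples are built from essentially the same gadgets as those of Roberts \cite{Roberts}, which in turn extend an example from \cite{BGHW}. We arrange the gadgets along a rooted tree, and this lets us control every subset of $U$.

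Let $R$ be a rooted tree on nodes $1,\dots,s$, with root $1$, in which node $i$ has $r_i$ children. Let $H$ be a set of $t$ \emph{heavy} nodes which contains the root and meets every edge of $R$. The other nodes are \emph{light}. Set
\[
w_1=k+1,\qquad w_i=k+1-m\ \text{ for } i\in H\setminus\{1\},\qquad w_i=m\ \text{ for } i\notin H.
\]
For each node $i$ take a \emph{block} $B_i$. This is a tree of weight $w_i$ whose left vertices all have degree $h$, with a distinguished left vertex $u_i$ called its \emph{hub}. We require every branch at $u_i$ to have weight at most $m$. For $i\ne1$ we also require one branch to be a single right vertex $v_i$. Such blocks exist because $k\le hm$.

The tree $G(R,H)$ is obtained from disjoint blocks by adding the edge $u_iv_j$ whenever $j$ is a child of $i$. Thus $d(u_i)=h+r_i$, all other left vertices have degree $h$, and
\[
\sigma(U)=s,\qquad |U|=(s+1)m+ct.
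\]

\begin{lem}\label{example}
The tree $G(R,H)$ has no $(h,hk)$-matching. Moreover, let $e$ be the number of edges of $R$ with two heavy ends, let $S\subseteq U$ be non-empty, and let $H_S=\{i\in H:u_i\in S\}$. Then
\begin{itemize}
\item[(i)] $\sigma(S)\ge1$ and $\sigma(S)\ge\sum_{i\in H_S}(r_i+1)-e$;
\item[(ii)] either $S$ contains every hub and $\sigma(S)\ge s$, or $|S|\le m\sigma(S)+c|H_S|$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $M$ is an $(h,hk)$-matching. It contains all edges at left vertices other than hubs. We show by induction from the leaves of $R$ that, for each $i\ne1$, we have $u_iv_i\in M$ and the component of $M-u_iv_i$ containing $u_i$ has weight at least $w_i$.

Define the \emph{load} of a neighbour $x\ne v_i$ of $u_i$ to be the weight of the component of $M-u_i$ containing $x$. The $h-1$ such neighbours in $B_i$ have loads at most $m$, with sum $w_i-1$. Any other such neighbour is $v_j$ for a child $j$ of $i$, and by induction it has load at least $w_j$. Here $w_j\ge m$, and $w_j\ge k+1-w_i$ because $i$ or $j$ is heavy. So any $h-1$ of these neighbours have total load at least $w_i-1$, and any $h$ of them have total load at least $k$. Hence $u_i$ must use $v_i$, and the claim follows.

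In the same way, any $h$ neighbours of $u_1$ have total load at least $k$. So the piece containing $u_1$ is overfull, a contradiction.

Now consider the forest on $S\cup\Gamma(S)$ formed by the block edges incident with $S$, and call its components \emph{fragments}. It has $h|S|$ edges, so there are exactly $\sigma(S)$ fragments. Each lies within one block. If $u_i\in S$, then $B_i$ contains a fragment, and so does $B_j$ for each child $j$ of $i$. Counting these blocks over all $i\in H_S$, we count a block twice only if it belongs to a heavy node with a heavy parent. This proves (i). It also shows that $\sigma(S)\ge s$ when $S$ contains every hub.

A fragment has weight at most $2m+c$ if it contains $u_1$, at most $m+c$ if it contains the hub of another heavy node, and at most $m$ otherwise. This proves (ii) when $u_1\notin S$. If $u_1\in S$ but some hub is not in $S$, then some node $i$ has a child $j$ with $u_i\in S$ and $u_j\notin S$. Now $\{v_j\}$ is a fragment of weight $0$, which cancels the extra $m$ allowed for $u_1$.
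\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
(i) Let $r=d-h$, and write $s=(t-1)(r+1)+a$ with $1\le a\le r+1$. Take heavy nodes $1,\dots,t$. For $i<t$, give node $i$ exactly $r$ light children, one of which has node $i+1$ as its only child. Give node $t$ exactly $a-1$ light children. Then $R$ has $s$ nodes and $e=0$. The tree $G(R,H)$ has left degrees at most $d$ and $|U|=N_d(s)$.

Let $S\subsetneq U$ be non-empty. If $S$ contains every hub, then $|S|<N_d(s)\le N_d(\sigma(S))$. Otherwise, Lemma \ref{example}(i) gives $\sigma(S)>(|H_S|-1)(r+1)$, so that $|H_S|\le\lceil\sigma(S)/(r+1)\rceil$. Lemma \ref{example}(ii) then gives $|S|<N_d(\sigma(S))$.

\medskip
(ii) Take the tree just constructed, for a value of $s$ which attains the maximum in the definition of $\alpha_{d,n}$. We must show that $|S|/\sigma(S)\le N_d(s)/s$ for all non-empty $S$. This is clear if $S$ contains every hub. Otherwise, Lemma \ref{example} gives first $\sigma(S)\ge a|H_S|$ and then $|S|/\sigma(S)\le m+c/a$.

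So it suffices to check that $m+c/a\le N_d(s)/s$. If $t=1$, then $s=a$ and $N_d(s)=am+c+m$, so this holds. If $t>1$, then $N_d(s)=N_d(s-a)+am+c$, while $N_d(s-a)\ge(s-a)N_d(s)/s$ by the choice of $s$. Hence $am+c\le aN_d(s)/s$, as required.

\medskip
(iii) Put $r_i=d_i-h$ and $q=\sum_{i>t}r_i$. We have $t\le s\le n$, and $r_i=0$ for $i\ge s$. The definition of $t$ gives
\[
q\le t-1\le q+r_t.
\]
In particular, $r_t\ge1$ unless $s=1$.

We build $R$ on the nodes $1,\dots,s$, with $H=\{1,\dots,t\}$. Start from the root, and regard each placed node $i$ as having $r_i$ vacancies for children. For each light node $i$ with $r_i>0$ in turn, place $i$ in a vacancy and immediately fill its own vacancies with unused heavy nodes. This uses $q\le t-1$ heavy nodes. Then place the remaining heavy nodes, and finally the remaining light nodes. Placing a node with $r_i\ge1$ does not reduce the number of vacancies, and $\sum_ir_i=s-1$, so this process produces a tree. Every child of a light node is heavy, and $e=t-1-q\le r_t$.

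The tree $G(R,H)$ has the required degrees, and $|U|=n=N(U)$. Let $S\subsetneq U$ be non-empty. The hubs indexed by $H_S$ have the largest degrees in $S$. So if $H_S\ne\emptyset$, the sum of $d(u)-h+1$ over any $|H_S|-1$ vertices of $S$ is at most
\[
\sum_{i\in H_S}(r_i+1)-(r_t+1).
\]
This is less than $\sigma(S)$ by Lemma \ref{example}(i). Thus $\tau(S)\ge|H_S|$, and both alternatives in Lemma \ref{example}(ii) give $|S|<N(S)$.
\end{proof}

Taking $d$ large in Proposition \ref{counter}(i) shows that \eqref{free} is also best possible for every surplus. Taking $h=k=2$, $d=3$ and $s$ even gives equality in Corollary \ref{cor}(iii).

\section{Below the threshold}\label{hard}

For $\alpha\ge\alpha_d$, every graph with left degrees at most $d$ that satisfies the $\alpha$-neighbourhood condition has an $(h,hk)$-matching, and Theorem \ref{main} finds one efficiently. For smaller $\alpha$ the problem is already hard.

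\begin{thm}\label{npc}
Fix $k\ge2$, $d>h\ge2$ and $\alpha<\alpha_d$. Deciding whether a graph has an $(h,hk)$-matching is NP-complete, even for graphs of maximum left degree at most $d$ that satisfy the $\alpha$-neighbourhood condition.
\end{thm}

The proof combines two known ideas. As in the work of Kratochv\'il, Savick\'y and Tuza \cite{KST} on satisfiability, a minimal counterexample is turned into a forcing gadget. The gadget is then used in the reduction for graph balancing of Ebenlendr, Kr\v{c}\'al and Sgall \cite{EKS}.

\begin{proof}
Membership in NP is clear. Choose $n$ with $\alpha_{d,n}\ge\alpha$, and let $G_0$ be the tree constructed for Proposition \ref{counter}(ii). A left vertex $u^*$ farthest from $u_1$ has degree $h$ and is adjacent to $h-1$ leaves. Form $P$ by joining $u^*$ to a new right vertex $v^*$.

Every $(h,hk)$-matching of $P$ uses $u^*v^*$, because $G_0$ has none. By Theorem \ref{summary}, the left vertices of $G_0$ other than $u^*$ are coverable. Letting $u^*$ use $v^*$ and its leaves, we obtain an $(h,hk)$-matching of $P$ in which the piece of $v^*$ has weight $1$. To \emph{load} a right vertex $i$ times will mean to attach $i$ new copies of $P$ to it, identifying it with each copy of $v^*$.

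Tovey \cite{Tovey} showed that satisfiability is NP-complete for formulas with two or three variables in each clause and at most three occurrences of each variable. After repeatedly removing clauses that contain a pure literal, we may assume that each literal occurs at most twice. Given such a formula, we build the following graph.
\begin{itemize}
\item Each literal is a right vertex, loaded $k-2$ times.
\item Each clause $C$ is a right vertex, loaded $k+1-|C|$ times.
\item For each variable $x$ there is a right vertex $z_x$, loaded once. There is also a left vertex $u_x$, adjacent to $x$, $\bar x$, $z_x$ and $h-2$ new leaves.
\item For each literal $y$ of each clause $C$ there is a left vertex $u_{y,C}$, adjacent to $y$, $C$ and $h-1$ new leaves.
\item If $d\ge h+2$, each $u_x$ and each $u_{y,C}$ has one further new neighbour, loaded $k$ times. No $(h,hk)$-matching can use these edges.
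\end{itemize}
The graph has linear size and left degrees at most $d$.

Each copy of $G_0$ satisfies the $\alpha$-neighbourhood condition using only its own right vertices. So it suffices to check the condition in the \emph{core}, which is the graph that remains when all copies of $G_0$ are deleted. Let each right vertex of the core share one unit equally among its neighbours in the core. Literals and clauses have at most three such neighbours. If $d=h+1$, every left vertex of the core therefore receives at least $h-\frac13\ge h-1+\frac2{k+1}=\alpha_d$. If $d\ge h+2$, it receives more than $h\ge\alpha_d$. The $\alpha$-neighbourhood condition follows.

Suppose that the formula has a satisfying assignment. Use the matching described above in each copy of $P$, and let all left vertices of the core use their leaves. Let $u_x$ also use $z_x$ and whichever of $x,\bar x$ is false. In each clause $C$ choose one true literal $y$, let $u_{y,C}$ use $y$, and let the other vertices $u_{y',C}$ use $C$. This is an $h$-forest in which every piece has weight at most $k$.

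Conversely, suppose that there is an $(h,hk)$-matching. For each clause $C$, not all of the vertices $u_{y,C}$ can use $C$, so one of them uses its literal $y$. Call such a literal \emph{selected}. If $x$ and $\bar x$ were both selected, then $x$, $\bar x$ and $z_x$ would be matched to at least $k-1$, $k-1$ and $1$ left vertices other than $u_x$, respectively. These left vertices are all distinct, and $u_x$ uses at least two of $x,\bar x,z_x$. Its piece would then have weight at least $k+1$, which is impossible. So we may make every selected literal true, and this satisfies the formula.
\end{proof}

Two questions about the range below the threshold remain open. We do not know the best possible proportion in Corollary \ref{cor}(ii) for general $\alpha$. Nor do we know whether, for fixed $D\ge1$, the existence of an $(h,hk)$-matching can be decided in polynomial time under the hypothesis of Theorem \ref{main}(iii).

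\end{document}
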